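\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\arraystretch}{1.45}

\begin{document}

\title{Sun's twenty series for $1/\pi$ from Schl\"afli's modular equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Hoeij, Tsai and Ye proved twenty series for $1/\pi$ conjectured by Z.-W.~Sun, using creative telescoping and evaluations of modular forms at CM points. We give a proof that can be checked by hand. Legendre's product formula expresses both generating functions through one function of two real variables. In these variables Schl\"afli's modular equations are separated, and the series follow by differentiating them twice.
\end{abstract}

\maketitle

\section{Introduction}

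Let
\begin{align*}
P&=\sum_{n\ge0}t^n\binom{2n}{n}\sum_{k=0}^n\binom{2k}{k}^2\binom{2n-2k}{n-k}x^{n-k},\\
W&=\sum_{n\ge0}t^n\sum_{k=0}^n\binom nk\binom{n+k}{k}\binom{2k}{k}\binom{2n-2k}{n-k}x^{k}.
\end{align*}
A dot denotes $t\,\partial/\partial t$ at fixed $x$. Thus $\dot S+bS$ is the series $S$ with its $n$th term multiplied by $n+b$.

\begin{theorem}\label{main}
We have $\dot S+bS=C/\pi$ in each of the following cases, with $S=P$ in cases $1$--$12$ and $S=W$ in cases $13$--$20$.
\[
\begin{array}{r|cccc||r|cccc}
&1/t&x&b&C&&1/t&x&b&C\\ \hline
1&100&\frac94&\frac1{12}&\frac{75}{48}&
11&-18432&-896&-\frac7{34}&\frac{27\sqrt2}{17}\\
2&-192&4&\frac14&\frac{\sqrt3}{4}&
12&136^2&900&-\frac5{24}&\frac{867}{384}\\
3&-225&-14&-\frac{224}{17}&\frac{1800}{17}&
13&-108&-\frac{49}{12}&\frac{65}{392}&\frac{387\sqrt3}{392}\\
4&289&18&-\frac{256}{15}&\frac{2312}{15}&
14&112&\frac{63}{16}&\frac{23}{168}&\frac{59\sqrt3}{54}\\
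5&-576&-32&-\frac{11}{20}&\frac92&
15&-320&-\frac{405}{64}&\frac{257}{1512}&\frac{148\sqrt{35}}{945}\\
6&640&36&-\frac23&\frac{5\sqrt{10}}3&
16&324&\frac{25}4&\frac9{56}&\frac{81\sqrt{35}}{500}\\
7&-3136&-192&-\frac{67}{20}&\frac{49}2&
17&-1296&-\frac{625}9&-\frac{1811}{13000}&\frac{12339\sqrt{39}}{16250}\\
8&3200&196&-\frac{24}7&\frac{125\sqrt2}7&
18&1300&\frac{900}{13}&-\frac{1343}{9360}&\frac{331\sqrt{39}}{432}\\
9&-6336&-392&-\frac{32}5&\frac{99}2&
19&-5776&-\frac{83521}{361}&\frac{2443}{56355}&\frac{71839\sqrt2}{58956}\\
10&6400&396&-\frac{427}{66}&\frac{500\sqrt{11}}{33}&
20&5780&\frac{1156}5&\frac{253}{5928}&\frac{2227\sqrt2}{1824}
\end{array}
\]
\end{theorem}

\subsection*{Previous work}
Sun conjectured case 1 in \cite{S19}, cases 2--12 in \cite{S11}, and cases 13--20 in \cite{S23}. Cooper, Wan and Zudilin \cite{CWZ} proved seven other series of type $P$ by translating them into known series. Theorem~\ref{main} is due to van Hoeij, Tsai and Ye \cite[Theorem~1.1]{HTY}, and theirs is the only proof of it that I know. They factor $P$ and $W$ into hypergeometric functions by creative telescoping, parametrize the factors by modular forms, and search through discriminants for the relevant CM points. At each point they then evaluate a non-holomorphic derivative and a quotient of modular forms. This is done by constructing modular polynomials and selecting the correct roots numerically.

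\subsection*{What is new}
Only the proof is new. It simplifies both halves of the argument.
\begin{enumerate}
\item Both factorizations are derived in a few lines from the product formula for Legendre functions (Lemma~\ref{product}). No recurrence or differential equation has to be computed.
\item In the coordinates that this produces, cases 3--20 lie at nine crossings of Schl\"afli curves. The constants $b$ and $C$ are read off from the first two derivatives of these curves (Corollary~\ref{cor}). This replaces the search for CM points and both kinds of CM evaluation. Cases 1 and 2 follow from the curves of degrees $1$ and $2$.
\end{enumerate}
We quote only textbook identities for Legendre, elliptic and eta functions. Schl\"afli's equations are proved in the appendix for completeness. We assume no series for $1/\pi$, no singular modulus and no theorem on complex multiplication, and we use no computer algebra or numerical approximation.

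Lemma~\ref{product} is a form of \cite[Lemma~2.1]{HTY}. Its second part is also a form of the Wan--Zudilin generating function for even Legendre polynomials \cite{WZ}. Obtaining $1/\pi$ by differentiating a modular equation goes back to Ramanujan; see \cite{BB}, and \cite{Wan,Gu} for versions close in spirit to ours. The relation \eqref{R1} below plays the role of the satellite identities of \cite{CWZ}.

\section{Classical tools}

\subsection*{Legendre functions}
Brackets $\av{\,\cdot\,}$ denote the mean over $[0,2\pi]$ in each of the angles $\varphi,\psi$ that occurs. Put $c_n=4^{-n}\binom{2n}n=\av{\sin^{2n}\psi}$, so that $(1-z)^{-1/2}=\sum c_nz^n$.

Let $L_\nu(z)=L_{-\nu-1}(z)={}_2F_1(-\nu,\nu+1;1;\frac{1-z}2)$ be the Legendre function. We use Laplace's integral and the product formula, which is the constant term of the addition theorem \cite[\S\S14.12, 14.18, 14.28]{DLMF}:
\begin{align}
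L_\nu(z)&=\av{\bigl(z+\sqrt{z^2-1}\cos\psi\bigr)^{\nu}}\qquad(z\ge1),\label{laplace}\\
L_\nu(z_1)L_\nu(z_2)&=\av{L_\nu\Bigl(z_1z_2+\sqrt{(z_1^2-1)(z_2^2-1)}\,\cos\varphi\Bigr)}.\label{prod}
\end{align}
Formula \eqref{prod} holds if $z_1,z_2\ge1$, and if $z_1,z_2\in(-1,1)$ with $z_1+z_2>0$. It holds identically for the Legendre polynomials, whose generating function is $\sum_nL_n(z)k^n=(1-2kz+k^2)^{-1/2}$. Parseval's identity for $(1-ke^{i\psi})^{-1/2}$ gives
\begin{equation}\label{parseval}
F(k):=\sum_nc_n^2k^{2n}=\av{(1-2k\cos\psi+k^2)^{-1/2}}=\sum_n\av{L_n(\cos\psi)}k^n\qquad(0\le k<1).
\end{equation}
Let $G(z)=L_{-1/4}(1-2z)=\sum_n c_nc_{2n}z^n$. The binomial series gives
\begin{equation}\label{G}
\av{(h-a\cos\psi-a'\sin\psi)^{-1/2}}=h^{-1/2}\,G\Bigl(\frac{a^2+a'^2}{h^2}\Bigr)\qquad(|a|+|a'|<h).
\end{equation}
Our basic function is
\[
f(\xi)=L_{-1/4}(\tanh12\xi)=G\Bigl(\frac1{1+e^{24\xi}}\Bigr),
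\]
which is positive and analytic on $\mathbb R$. Applying \eqref{G} with $a'=0$ to \eqref{laplace} and \eqref{parseval}, we get
\begin{equation}\label{f}
f(\xi)=\sqrt{\cosh\theta}\;L_{-1/2}(\cosh\theta)=\sqrt{1+k^2}\,F(k)
\qquad\text{if}\quad e^{12\xi}=\frac1{\sinh\theta}=\frac{1-k^2}{2k}.
\end{equation}

\subsection*{Jacobi's formulas}
For $y>0$ put
\[
q=e^{-\pi\sqrt2\,y},\qquad \chi(q)=\prod_{n\ge1}(1-q^{2n-1}),\qquad \xi(y)=\log\bigl(2^{-1/4}q^{-1/24}\chi(q)\bigr).
\]
The elliptic modulus $k\in(0,1)$ with nome $q$ satisfies \cite[Chapters 2, 3]{BB}
\[
e^{12\xi}=\frac{1-k^2}{2k},\qquad 2q\frac{\mathrm dk}{\mathrm dq}=k(1-k^2)F(k)^2 .
\]
By \eqref{f}, therefore, $\xi'(y)=\pi f(\xi)^2/(12\sqrt2)$. Also $e^{\xi}=2^{-1/4}\eta(\tau)/\eta(2\tau)$ with $\tau=iy/\sqrt2$, so the formula $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$ gives $\xi(1/y)=-\xi(y)$. Thus $\xi$ is an increasing bijection from $(0,\infty)$ to $\mathbb R$, and its inverse satisfies
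\begin{equation}\label{y}
y'(\xi)=\frac{12\sqrt2}{\pi f(\xi)^2},\qquad y(-\xi)=\frac1{y(\xi)}.
\end{equation}

\subsection*{Schl\"afli's equations}
For $(s,d)\in\mathbb R^2$ put
\[
\xi_1=\frac{s+d}2,\qquad\xi_2=\frac{s-d}2,\qquad y_j=y(\xi_j),\qquad f_j=f(\xi_j),\qquad H(s,d)=f_1f_2 .
\]
For fixed $s$, the ratio $y_1/y_2$ increases from $0$ to $\infty$ with positive $d$-derivative. So for each $p>0$ the curve $y_1=py_2$ is an analytic graph $d=D_p(s)$. Clearly $D_1=0$, $D_{1/p}=-D_p$, and $D_p>0$ for $p>1$. Exchanging $s$ and $d$ inverts $y_2$, so the curve $y_1y_2=r$ is the graph $s=D_r(d)$.

On $d=D_p(s)$ the following equations hold (see \cite[\S73]{Web} or the appendix):
\begin{equation}\label{sch}
\begin{aligned}
p&=2:&e^{12d}&=8\cosh4s,\\
p&=3:&2\sinh6d&=4\sqrt2\cosh3s,\\
p&=5:&2\sinh3d&=4\cosh2s,\\
p&=7:&2\cosh4d&=4\sqrt2\cosh3s+7,\\
p&=11:&2\sinh6d&=V^5+V^3-2V&&(V=2\sqrt2\cosh s),\\
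p&=13:&\quad U^7-6U^5+U^3+20U&=16\cosh6s&&(U=2\sinh d).
\end{aligned}
\end{equation}
Conversely, for $p\le11$ any solution with $d>0$ lies on the curve, because the left side is increasing. The same holds for $p=13$ if $U\ge3$. Indeed, the left side is at most $25\sqrt5$ for $0\le U\le\sqrt5$, increases afterwards, and equals $816$ at $U=3$.

\section{Both series equal $H/\sqrt h$}

Put $u=64t$ and $v=16tx$. Setting $j=n-k$ in the definitions, we have
\[
P=\sum_{k,j\ge0}c_{k+j}c_k^2c_j\,u^kv^j,\qquad
W=\sum_{k,j\ge0}\binom{2k+j}{j}c_k^2c_j\,v^k(4t)^j .
\]
Since $c_n\le1$, these converge absolutely for $|u|,|v|<1$ and for $4|t|+\sqrt{|v|}<1$, respectively.

\begin{lemma}\label{product}
\textup{(a)} If $0<|u|<v<1$, then $P=H(s,d)/\sqrt h$, where $d>0$ and
\[
h=1-u+v,\qquad e^{12s}=\frac{1-v}{|u|},\qquad\cosh12d=\frac{2v-u-uv}{|u|(1-v)}.
\]
\textup{(b)} If $v>0$ and $4|t|+\sqrt v<1$, then $W=H(s,d)/\sqrt h$, where $s,d>0$ and
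\[
h=1-4t+v,\qquad\cosh6s=\frac{1-4t-v}{4|t|\sqrt v},\qquad\cosh6d=\frac{1-2t}{2|t|}.
\]
\end{lemma}

\begin{proof}
The hypotheses make each prescribed hyperbolic cosine greater than $1$.

(a) The beta integral $\binom{k+j}{k}\av{\sin^{2k}\psi\cos^{2j}\psi}=c_kc_j$ gives, for all $|u|,|v|<1$,
\begin{equation}\label{Pint}
P=\av{(1-v\cos^2\psi-u\sin^2\varphi\sin^2\psi)^{-1/2}}.
\end{equation}
Average over $\psi$ using Euler's integral $\av{(1-z\sin^2\psi)^{-1/2}}=L_{-1/2}(1-2z)$, valid for $z<1$. The result is
\[
P=(1-v)^{-1/2}\av{L_{-1/2}\Bigl(\frac{h+u\cos2\varphi}{1-v}\Bigr)}.
\]
Let $\sinh\theta_j=e^{-12\xi_j}$. Then
\[
\sinh\theta_1\sinh\theta_2=\frac{|u|}{1-v},\qquad
\cosh\theta_1\cosh\theta_2=\sqrt{1+2e^{-12s}\cosh12d+e^{-24s}}=\frac h{1-v}.
\]
By \eqref{prod}, $P=(1-v)^{-1/2}L_{-1/2}(\cosh\theta_1)L_{-1/2}(\cosh\theta_2)$. By \eqref{f}, this is $H/\sqrt h$.

(b) Fix $x$. The admissible $t$ form an interval with endpoint $0$, on which both sides are analytic. So we may take $t$ small. Put $R=\sqrt{1-4t}$ and $X=(1-2t)/R$. Sum over $j$, and then apply in turn \eqref{laplace}, \eqref{parseval}, \eqref{prod} with the generating function, and \eqref{G}:
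\begin{align*}
W&=\sum_kc_k^2v^k\av{(1-4t\sin^2\varphi)^{-2k-1}}
=\sum_k\frac{c_k^2v^k}{R^{2k+1}}L_{2k}(X)
=\sum_n\frac{v^{n/2}}{R^{n+1}}\av{L_n(X)L_n(\cos\psi)}\\
&=\av{\bigl(h-2\sqrt v\,(1-2t)\cos\psi-4it\sqrt v\cos\varphi\sin\psi\bigr)^{-1/2}}\\
&=h^{-1/2}\av{G\Bigl(\frac{4v\,((1-2t)^2-4t^2\cos^2\varphi)}{h^2}\Bigr)}.
\end{align*}
Since $s>0$, formula \eqref{prod} applies with $\nu=-\frac14$ and $z_j=\tanh12\xi_j$. It gives
\[
H=\av{G\Bigl(\frac{\cosh^26d-\cos^2\varphi}{\sinh^26d+\cosh^26s}\Bigr)}.
\]
The two arguments of $G$ agree, because $\sinh^26d+\cosh^26s=h^2/(16t^2v)$.
\end{proof}

In both parts $\dot h=h-1$. Differentiating the definitions of $s$ and $d$ gives
\begin{equation}\label{dots}
\begin{aligned}
\text{for }P:\quad\dot s&=-\frac1{12(1-v)},&\dot d&=\frac1{12(1-v)}\sqrt{\frac{v(v-u)}{1-u}};\\
\text{for }W:\quad\dot s&=-\frac{\coth6s}6\Bigl(\frac12+\frac1{1-4t-v}\Bigr),&\quad\dot d&=-\frac1{6\sqrt{1-4t}}.
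\end{aligned}
\end{equation}

\section{Two linear relations}

Define functions $m\in(-1,1)$ and $\lambda>0$ of $(s,d)$ by
\begin{equation}\label{m}
\frac{1+m}{y_1f_1^2}=\frac{1-m}{y_2f_2^2}=\lambda .
\end{equation}
Differentiating $\log y_1\mp\log y_2$ by means of \eqref{y}, we see that $D_p'(s)=m$ on the curve $d=D_p(s)$, and that $D_r'(d)=m$ on the curve $s=D_r(d)$. Put
\[
\kappa_p=\frac{D_p''}{1-(D_p')^2}.
\]

\begin{lemma}\label{rel}
For all $p,r>0$,
\begin{align}
H_d+mH_s&=\kappa_p(s)H&&\text{on }d=D_p(s),\label{R1}\\
H_s+mH_d&=\kappa_r(d)H-\frac6\pi\sqrt{\frac{2(1-m^2)}r}&&\text{on }s=D_r(d).\label{R2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{m},
\[
\frac12\log\frac{1+m}{1-m}=\log\frac{f_1}{f_2}+\frac12\log\frac{y_1}{y_2}.
\]
Differentiate this along each curve, that is, apply $\partial_s+m\partial_d$ on the first and $\partial_d+m\partial_s$ on the second. The left side gives $\kappa_p(s)$ and $\kappa_r(d)$, respectively. On the right,
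\[
\partial_s\log(f_1/f_2)=H_d/H,\qquad\partial_d\log(f_1/f_2)=H_s/H .
\]
The last term is constant on the first curve. On the second its derivative is $6\sqrt2\,\lambda/\pi$ by \eqref{y}, and $\lambda^2=(1-m^2)/(rH^2)$ by \eqref{m}.
\end{proof}

\begin{corollary}\label{cor}
Let $S=P$ or $S=W$ be as in Lemma~\ref{product}, and suppose that $d=D_p(s)$ and $s=D_r(d)$. Define $\alpha,\beta$ by $\dot d=\alpha+m\beta$ and $\dot s=m\alpha+\beta$. Then $\dot S+bS=C/\pi$, where
\begin{equation}\label{bC}
b=\frac{h-1}{2h}-\alpha\,\kappa_p(s)-\beta\,\kappa_r(d),\qquad
C=-6\beta\sqrt{\frac{2(1-m^2)}{rh}}.
\end{equation}
\end{corollary}

\begin{proof}
We have $\dot S=\dot H/\sqrt h-\frac{h-1}{2h}S$ and $\dot H=\alpha(H_d+mH_s)+\beta(H_s+mH_d)$. Apply Lemma~\ref{rel}.
\end{proof}

\section{Cases 3--20}

These cases are now a matter of substitution. Cases 3--12 satisfy $0<|u|<v<1$. In cases 13--20, $\sqrt v$ equals $\frac79,\frac34,\frac9{16},\frac59,\frac{25}{27},\frac{12}{13},\frac{289}{361},\frac45$, so $4|t|+\sqrt v<1$. Hence Lemma~\ref{product} applies. It sends the eighteen cases in pairs to the nine points $(s,d)$ below.
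\[
\begin{array}{c|cc|cccc}
\text{cases}&d&s&(p,r)&m&\kappa_p(s)&\kappa_r(d)\\ \hline
5,6&\cosh6d=9&0&(5,1)&0&\frac8{3\sqrt5}&0\\
7,8&\cosh6d=49&0&(9,1)&0&\frac{18\sqrt6}{49}&0\\
9,10&\cosh6d=99&0&(11,1)&0&\frac{19\sqrt2}{33}&0\\
3,4&\cosh4d=8&e^{12s}=\frac1{64}&(7,\frac12)&-\frac{\sqrt7}8&\frac{424}{171\sqrt7}&-\frac4{171}\\
11,12&\cosh4d=8&e^{12s}=64&(7,2)&\frac{\sqrt7}8&\frac{424}{171\sqrt7}&\frac4{171}\\
13,14&2\cosh2d=5&\sinh3s=\sqrt7&(7,3)&\frac{\sqrt6}5&\frac{348}{95\sqrt{21}}&\frac{2\sqrt{14}}{95}\\
15,16&2\cosh2d=7&\sinh3s=7&(7,5)&\frac{\sqrt{10}}5&\frac{74}{63\sqrt5}&\frac{7\sqrt2}{45}\\
17,18&2\sinh d=3&\sinh3s=5&(13,3)&\frac{6\sqrt2}{17}&\frac{8532}{3689\sqrt{13}}&\frac{5\sqrt{26}}{3689}\\
19,20&2\sinh d=4&\sinh3s=18&(13,5)&\frac{16}{3\sqrt{65}}&\frac{44776}{38493\sqrt5}&\frac{216}{1645\sqrt{13}}
\end{array}
\]

\subsection*{Verification of the last four columns}
Leave $p=9$ aside for the moment. At the other eight points, in order, both sides of the equation \eqref{sch} of degree $p$ equal
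\[
4,\quad140\sqrt2,\quad16,\quad16,\quad23,\quad47,\quad816,\quad10384.
\]
At the last five points, both sides of the equation of degree $r$, with $s$ and $d$ exchanged, equal
\[
64,\quad8\sqrt{14},\quad14,\quad20\sqrt{26},\quad36.
\]
For $r=1$ and $r=\frac12$ use $D_1=0$ and $D_{1/2}=-D_2$. So each point lies on both curves.

Each equation \eqref{sch} has the form $A(d)=B(s)$, whence
\[
m=\frac{B'}{A'},\qquad\kappa=\frac{B''-m^2A''}{(1-m^2)A'}.
\]
This gives the entries. For example, in cases 15 and 16 the quadruple $(A',A'',B',B'')$ is $(84\sqrt5,752,84\sqrt2,360)$ in degree $7$ and $(30\sqrt2,126,12\sqrt5,56)$ in degree $5$. The largest numbers occur in degree $13$, where the two quadruples are
\[
(2720\sqrt{13},\,98952,\,960\sqrt{26},\,29376),\qquad(42120\sqrt5,\,791280,\,17280\sqrt{13},\,373824).
\]

For $p=9$ we use degree $3$ twice. Define $\omega(\xi)$ by $y(\omega)=3y(\xi)$, that is, $\omega-\xi=D_3(\omega+\xi)$. At $\xi=0$, equation \eqref{sch} gives $\sinh3\omega=\sqrt2$, $D_3'=\frac25$ and $D_3''=\frac{27\sqrt6}{125}$. Hence $\omega'(0)=\frac73$ and $\omega''(0)=4\sqrt6$. The curve $y_1=9y_2$ is parametrized by $\xi_1=\omega(\xi)$, $\xi_2=-\omega(-\xi)$, so on it
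\[
s=\tfrac{14}3\xi+O(\xi^3),\qquad d=2\omega(0)+4\sqrt6\,\xi^2+O(\xi^4).
\]
Therefore $\cosh6D_9(0)=49$ and $\kappa_9(0)=18\sqrt6/49$.

\subsection*{Cases 5--10}
Here $m=0$, so $\alpha=\dot d$ and $\beta=\dot s$. Put
\[
M=\cosh6d=9,\ 49,\ 99,\qquad\gamma=\tfrac1{12}\kappa_p(0)\sqrt{M^2-1}=\tfrac89,\ \tfrac{180}{49},\ \tfrac{665}{99}.
\]
Then \eqref{dots} and \eqref{bC} give
\begin{align*}
\text{cases }5,7,9:&&(u,v)&=\bigl(-\tfrac1M,\tfrac{M-1}M\bigr),&b&=\frac14-\frac{M\gamma}{M+1},&C&=\frac M2;\\
\text{cases }6,8,10:&&(u,v)&=\bigl(\tfrac1{M+1},\tfrac M{M+1}\bigr),&b&=\frac{M-1}{4M}-\gamma,&C&=\frac{(M+1)^{3/2}}{2\sqrt M}.
\end{align*}
These are the values in Theorem~\ref{main}.

\subsection*{Cases 3, 4 and 11--20}
From \eqref{dots} we obtain the following values.
\[
\begin{array}{r|ccccc}
&h&\dot s&\dot d&\alpha&\beta\\ \hline
3&\frac{57}{25}&-\frac{75}4&\frac{120\sqrt7}{17}&\frac{90\sqrt7}{17}&-\frac{240}{17}\\
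4&\frac{513}{289}&-\frac{289}{12}&\frac{136\sqrt7}{15}&\frac{34\sqrt7}5&-\frac{272}{15}\\
11&\frac{57}{32}&-\frac38&\frac{15\sqrt7}{136}&\frac{3\sqrt7}{17}&-\frac9{17}\\
12&\frac{513}{289}&-\frac{289}{768}&\frac{85\sqrt7}{768}&\frac{17\sqrt7}{96}&-\frac{17}{32}\\
13&\frac{133}{81}&-\frac{197\sqrt{14}}{1568}&-\frac{\sqrt{21}}{28}&\frac{15\sqrt{21}}{784}&-\frac{215\sqrt{14}}{1568}\\
14&\frac{171}{112}&-\frac{269\sqrt{14}}{2016}&-\frac{\sqrt{21}}{27}&\frac{65\sqrt{21}}{3024}&-\frac{295\sqrt{14}}{2016}\\
15&\frac{1701}{1280}&-\frac{493\sqrt2}{2160}&-\frac{2\sqrt5}{27}&\frac{31\sqrt5}{1080}&-\frac{37\sqrt2}{144}\\
16&\frac{35}{27}&-\frac{93\sqrt2}{400}&-\frac{3\sqrt5}{40}&\frac{3\sqrt5}{100}&-\frac{21\sqrt2}{80}\\
17&\frac{5425}{2916}&-\frac{6257\sqrt{26}}{26000}&-\frac{3\sqrt{13}}{65}&\frac{1071\sqrt{13}}{6500}&-\frac{7769\sqrt{26}}{26000}\\
18&\frac{7812}{4225}&-\frac{4531\sqrt{26}}{18720}&-\frac{5\sqrt{13}}{108}&\frac{2329\sqrt{13}}{14040}&-\frac{5627\sqrt{26}}{18720}\\
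19&\frac{855729}{521284}&-\frac{136681}{69360\sqrt{13}}&-\frac{19}{51\sqrt5}&\frac{224}{289\sqrt5}&-\frac{995\sqrt{13}}{4624}\\
20&\frac{11844}{7225}&-\frac{947}{480\sqrt{13}}&-\frac{17\sqrt5}{228}&\frac{59\sqrt5}{380}&-\frac{131\sqrt{13}}{608}
\end{array}
\]
Inserting each row into \eqref{bC} gives the $b$ and $C$ of Theorem~\ref{main}. In case 16, for instance,
\[
b=\frac4{35}-\frac{37}{1050}+\frac{49}{600}=\frac9{56},\qquad
C=\frac{63\sqrt2}{40}\sqrt{\frac{162}{875}}=\frac{81\sqrt{35}}{500}.
\]

\section{Cases 1 and 2}

Regard $P$ as an analytic function $P(u,v)$ on $|u|,|v|<1$, so that $\dot P=uP_u+vP_v$. We write out \eqref{R2} for $r=1$ and $r=2$ in these variables. For $0<u<v<1$ we have $H=\sqrt h\,P$, $e^{12s}=\frac{1-v}u$ and $\sinh^26d=\frac{v-u}{u(1-v)}$. The chain rule gives
\[
\partial_s=-\frac{12}h\bigl(u(1-u)\partial_u+v(1-v)\partial_v\bigr),\qquad
\partial_d=-\frac{12}h\sqrt{v(v-u)(1-u)}\,\bigl(u\partial_u-(1-v)\partial_v\bigr).
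\]

On the line $u+v=1$ with $0<u<\frac12$ we have $s=0=D_1(d)$, $m=\kappa_1=0$, $h=2v$ and $\partial_s=-6u(\partial_u+\partial_v)$. So $\partial_sh=0$, and \eqref{R2} becomes
\begin{equation}\label{I}
u(P_u+P_v)=\frac1{\pi\sqrt v}.
\end{equation}

Next take $u=\frac1{(w+1)^2}$ and $v=\frac{(w-1)^2}{(w+1)^2}$ with $w>2$. Then $e^{12s}=4w$ and $2\cosh4d=w$, so $s=D_2(d)$. Here
\[
h=\frac{2w^2+1}{(w+1)^2},\qquad m=\frac{\sqrt{w^2-4}}{3w},\qquad\kappa_2=\frac{12}{2w^2+1},\qquad\partial_s+m\partial_d=-\frac4{w+1}\,\mathcal D,
\]
where $\mathcal D=2(w+2)u\,\partial_u+(w-1)(1-v)\,\partial_v$. Since $\frac{\mathcal Dh}{2h}=\frac{2w^2-3w-2}{2w^2+1}=1-\frac{w+1}4\kappa_2$, relation \eqref{R2} becomes
\begin{equation}\label{II}
2(w+2)uP_u+(w-1)(1-v)P_v+P=\frac{(w+1)^2}{\pi w}.
\end{equation}
By analyticity, \eqref{I} holds on its line for all $0<u<1$, and \eqref{II} holds on its curve for all $w>0$.

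\emph{Case 1.} The point $(u,v)=(\frac{16}{25},\frac9{25})$ lies on both, with $w=\frac14$. Adding $\frac{15}2$ times \eqref{I} to \eqref{II} gives
\[
12\dot P+P=\frac{25}{2\pi}+\frac{25}{4\pi}=\frac{75}{4\pi}.
\]

\emph{Case 2.} Let $Q(z)=P(z,0)$. At $w=1$, relation \eqref{II} says that $6zQ'+Q=4/\pi$ at $z=\frac14$, which is one of Ramanujan's series. For $x=4$ we have $v=u$, and \eqref{Pint} gives
\[
P=\av{(1-u+u\cos^2\varphi\sin^2\psi)^{-1/2}}=(1-u)^{-1/2}Q(z),\qquad z=\frac u{u-1}.
\]
At $u=-\frac13$ we have $z=\frac14$, and so
\[
\dot P+\frac14P=\frac{\sqrt3}{16}\,(6zQ'+Q)=\frac{\sqrt3}{4\pi}.
\]
This completes the proof of Theorem~\ref{main}.\qed

\section*{Appendix: proof of the equations \eqref{sch}}

For $p=2$, let $k$ be the modulus belonging to $y_2$, and let $k'=\sqrt{1-k^2}$. By Landen's transformation, the modulus belonging to $2y_2$ is $(1-k')/(1+k')$. Hence $e^{4s}=k'/k$ and $e^{12d}=4/(kk')=8\cosh4s$.

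For $p=3,5,7,11,13$ let $N=1,1,2,5,7$, respectively. Put $\tau=iy_2/\sqrt2$, $q=e^{2\pi i\tau}$ and $g(\tau)=\eta(\tau)/\eta(2\tau)=q^{-1/24}\chi(q)$. Then
\[
e^d=g(p\tau)/g(\tau),\qquad\sqrt2\,e^s=g(\tau)g(p\tau).
\]
So the difference $\Delta$ of the two sides of \eqref{sch} is holomorphic in the upper half-plane. It is a linear combination of monomials in $g(\tau)^{\pm1}$ and $g(p\tau)^{\pm1}$, each lying in $q^{-N/2}\mathbb C[[q]]$.

The ratio $g(\tau)^jg(p\tau)^l$ of two of these monomials therefore has $24\mid j+pl$. It follows that $j+l$ is even and $24\mid pj+l$ (for $p=3$, note that $3\mid l$). By the standard criterion for eta quotients \cite[Theorem~1.64]{Ono}, these three conditions make the ratio invariant under $\Gamma_0(2p)$. Thus $\Delta^{24}$ is a modular function for $\Gamma_0(2p)$.

At the four cusps, the pair $(g(\tau)^{24},g(p\tau)^{24})$ has orders $\pm(1,p)$ and $\pm(p,1)$. So $\Delta^{24}$ has order at least $-12N$ at every cusp. The map $\tau\mapsto-1/(2p\tau)$ sends $(s,d)$ to $(-s,d)$ and hence fixes $\Delta$. The orders at $0$ and $\infty$ are therefore equal. If they exceed $12N$, then $\Delta^{24}$ has more zeros than poles, and $\Delta=0$.

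It remains to check that $q^{N/2}\Delta\equiv0\pmod{q^{N+1}}$. Since $N<p$, we may replace $\chi(q^p)$ by $1$. With $\chi=1-q-q^3+q^4-q^5+q^6-q^7+\cdots$, both sides of \eqref{sch}, multiplied by $q^{N/2}$, reduce to
\[
\begin{array}{ll}
p=3:&1+5q,\\
p=5:&1+2q,\\
p=7:&1+4q+11q^2,\\
p=11:&1+6q+21q^2+62q^3+162q^4+383q^5,\\
p=13:&1-6q+15q^2-26q^3+51q^4-102q^5+172q^6-212q^7.
\end{array}
\]
For the last two lines use, respectively,
\begin{align*}
q^{1/2}V&\equiv\chi+2q/\chi\equiv1+q+2q^2+q^3+5q^4+3q^5,\\
q^{1/2}U&\equiv1/\chi-q\chi\equiv1+2q^2+2q^3+3q^4+2q^5+5q^6+4q^7.
\end{align*}
This proves \eqref{sch}.\qed

\end{document}
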